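\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,bbm,hyperref}

\def\mes{\operatorname{mes}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{qn}[lemma]{Problem}

\begin{document}

\title{Short proofs for the exceptional sets of matrix Schr\"odinger cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldsheid and Sodin showed that, for a matrix Schr\"odinger cocycle obeying a large deviation estimate, the spectral parameters at which the middle singular value lags behind its Lyapunov exponent form a null set for every Hausdorff gauge $\rho$ with $\int_0^1 \rho(t)\,dt/t<\infty$. We give a short proof which uses neither potential theory nor exterior powers, and which on the real axis covers all the singular values.

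We also revisit the two other principal results of their paper. The generalised Thouless formula is read off from Jensen's formula and a single minor of the transfer matrix. Subexponential growth along a subsequence is shown to be generic in the spectrum, even when the latter is nowhere dense. The refinement of this fact involving square-summable sequences is proved in the interior of the spectrum, and is shown to be false in general.
\end{abstract}

\section{Introduction}

Fix an ergodic measure-preserving transformation $\mathbf T$ of a probability space $(\Omega,\mathbb P)$, and a measurable function $\mathbf F$ on $\Omega$ whose values are real symmetric $W\times W$ matrices. Put $V_n=\mathbf F(\mathbf T^n\omega)$ and
\[ T_n(z)=\begin{pmatrix} z-V_n&-\mathbbm 1\\ \mathbbm 1&0\end{pmatrix},\qquad \Phi_n(z)=T_n(z)\cdots T_1(z)\qquad (z\in\mathbb C). \]
We identify a \emph{solution} of
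\[ \psi(n+1)+V_n\psi(n)+\psi(n-1)=z\psi(n),\qquad n\ge1, \]
with its initial vector $\binom{\psi(1)}{\psi(0)}\in\mathbb C^{2W}$, which $\Phi_n(z)$ sends to $\binom{\psi(n+1)}{\psi(n)}$. With $\psi(0)=0$, the left-hand side defines an operator $H$ in $\ell_2(\mathbb N\to\mathbb C^W)$. Being a bounded perturbation of multiplication by $V_n$, it is self-adjoint on its maximal domain. Its almost sure essential spectrum is denoted by $S$.

\paragraph{Assumptions}
We always assume that $\mathbb E\log(1+\|\mathbf F\|)<\infty$. Write $s_1\ge\dots\ge s_{2W}$ for singular values. By the Furstenberg--Kesten theorem \cite{FK}, for each fixed $z$
\begin{equation}\label{eq:lyap}
\frac1n\log s_j(\Phi_n(z))\longrightarrow\gamma_j(z)
\end{equation}
almost surely and in the mean, where the Lyapunov exponents $\gamma_j(z)$ are not random. In Theorem~\ref{thm:rho}(a), and nowhere else, we also assume the large deviation estimate: for every bounded interval $I\subset\mathbb R$ and every $\epsilon>0$ there are $C,c>0$ such that
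\begin{equation}\label{eq:ld}
\mathbb P\Big\{\Big|\frac1n\log s_j(\Phi_n(E))-\gamma_j(E)\Big|\ge\epsilon\Big\}\le Ce^{-cn}\qquad(E\in I,\ 1\le j\le W,\ n\geq 1).
\end{equation}

Goldsheid and Sodin \cite{GS} studied the random set of $z$ at which (\ref{eq:lyap}) fails. They highlight three results. We take the metric one, \cite[Theorem 4]{GS}, as the main theorem, and then treat the other two.

\paragraph{The size of the exceptional set}
A gauge is a continuous increasing function $\rho$ with $\rho(0)=0$, and $\mes_\rho$ is the corresponding Hausdorff measure.

\begin{thm}[after {\cite[Theorem 4]{GS}}]\label{thm:rho}
The following holds almost surely.

(a) Under the assumption (\ref{eq:ld}), the set of $E\in\mathbb R$ at which (\ref{eq:lyap}) fails for some $j$ is $\mes_\rho$-null for every gauge with $\int_0^1\rho(t)\,dt/t<\infty$.

(b) For all $z\in\mathbb C\setminus\mathbb R$, one has $\liminf_n\frac1n\log s_W(\Phi_n(z))\ge\gamma_W(z)$.

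\noindent In particular, under (\ref{eq:ld}) and for all such gauges,
\begin{equation}\label{eq:main}
\mes_\rho\Big\{z\in\mathbb C:\ \liminf_{n\to\infty}\frac1n\log s_W(\Phi_n(z))<\gamma_W(z)\Big\}=0.
\end{equation}
\end{thm}

The statement in \cite{GS} is (\ref{eq:main}). It was preceded by the work of Gorodetski and Kleptsyn \cite{GK}, who obtained zero Hausdorff dimension for independent $2\times2$ matrices. Sodin \cite{So} showed that the condition on $\rho$ is sharp. For related results on logarithmic capacity, see Simon \cite{Si} and Wang--Zhang--Zhou \cite{WZZ}.

From \cite{GS} we keep the idea of covering the exceptional set by $O(n)$ exponentially short intervals, with $n$ in a geometric progression. There, the covering is reached through exterior powers, a locally uniform Craig--Simon bound derived from the compactness theory of subharmonic functions, and an interpolation lemma; non-real $z$ are handled by a theorem quoted without proof. None of these is needed here. On the real axis we count the intervals for each $s_j$ directly, using the characteristic polynomial of $\Phi_n^{\mathsf T}\Phi_n$. Off the axis we apply the subadditive ergodic theorem to the square-summable solutions. The whole proof is contained in Section~\ref{s:rho}.

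\paragraph{The Thouless formula}
For $1\le k\le W$, let $\Gamma_k=\gamma_1+\dots+\gamma_k$.

\begin{thm}[after {\cite[Theorem 3]{GS}}]\label{thm:th}
(a) The functions $\frac1n\sum_{j\le k}\log s_j(\Phi_n(z))$ almost surely converge to $\Gamma_k$ in $L_1^{\rm loc}(\mathbb C)$, hence as distributions, and so do their expectations.

(b) There is a probability measure $\mu_k$ on $\mathbb C$ with $\int\log_+|w|\,d\mu_k(w)<\infty$ such that, for all $z\in\mathbb C$ and $0<r<1$,
\[ \frac{\Gamma_k(z)}k=\int\log|z-w|\,d\mu_k(w),\qquad \mu_k(B(z,r))\le C\,\frac{1+\log_+|z|}{|\log r|}. \]
\end{thm}

The formula for $k=W$ goes back to Craig and Simon \cite{CS2}. The main work in the proof of \cite{GS} is a lower bound on circular means, obtained from invariant cones and a Combes--Thomas estimate. We replace it by the remark that one minor of $\Phi_n$ is a monic polynomial, in the spirit of Herman's subharmonicity argument \cite{He}.

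\paragraph{Slow growth on residual sets}
The next result is credited in \cite{GS} to earlier work of Goldsheid. For $W=1$, see also del Rio--Makarov--Simon \cite{dRMS} and \cite{GK}.

\begin{thm}[after {\cite[Theorem 2]{GS}}]\label{thm:res}
(a) Almost surely, the set of $E\in\mathbb R$ such that $\liminf_n\frac1n\log s_W(\Phi_n(E))=0$ is contained in $S$ and is residual in $S$.

(b) For any bounded sequence $(V_n)$ and any non-negative $(p_n)\in\ell_2$, the set of $E$ such that $\liminf_n p_ns_W(\Phi_n(E))=0$ is residual in the closure of the interior of $\sigma_{\rm ess}(H)$.
\end{thm}

\paragraph{What cannot be added}
The statements in \cite{GS} go beyond ours in two respects. First, they are asserted for \emph{every} $\omega$ when $\mathbf T$ is a uniquely ergodic continuous map of a compact metric space and $\mathbf F$ is continuous. Second, the set in Theorem~\ref{thm:res}(b) is asserted to be almost surely residual in the whole of $S$. Both extensions fail.

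\begin{thm}\label{thm:ex} Let $W=1$.

(a) There is a uniquely ergodic system as above, satisfying (\ref{eq:ld}) and having $S=[-2,2]$, such that for some $\omega$
\[ \liminf_{n\to\infty}\frac1n\log\|\Phi_n(E)\|=0<\gamma_1(E)\quad\text{for all }E\in[3,4]. \]

(b) For every $A>0$ there is an ergodic potential with values in $\{0,10\}$ such that $S\cap(7,13)\ne\varnothing$ and almost surely, for some $c_\omega>0$,
\[ \|\Phi_n(E)\|\ge c_\omega n^A\quad\text{for all }n\ge1\text{ and all }E\in S\cap(7,13). \]
\end{thm}

By (a), neither (\ref{eq:main}) nor the inclusion in Theorem~\ref{thm:res}(a) holds for every $\omega$. We make no claim about the version of Theorem~\ref{thm:th}(a) for every $\omega$. Part (b), with $A=1$ and $p_n=1/n$, contradicts \cite[Theorem 2(b)]{GS}.

\begin{rmk}
The proof of \cite[Theorem 2]{GS} takes an interval meeting $S$, and uses the points of continuity of a limiting subspace in this interval together with the spectral measures of half-line operators. If $S$ is nowhere dense, these points and these measures may all lie in its gaps. Theorem~\ref{thm:res}(a) therefore needs an additional argument, which we give in Section~\ref{s:res}.
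\end{rmk}

\begin{qn}
Does (\ref{eq:main}) hold for every $\omega$ if, in the uniquely ergodic setting, $\mathbf T$ is also minimal?
\end{qn}

\paragraph{Standard facts}
Directly from the definitions,
\begin{equation}\label{eq:basic}
\|T_n(z)^{\pm1}\|\le1+|z|+\|V_n\|,\qquad \Phi_n(z)=z^n\diag(\mathbbm 1,0)+\text{terms of lower degree}.
\end{equation}
Since $\Phi_n$ is symplectic, $s_{2W+1-j}=1/s_j$. Hence, by the min-max principle,
\begin{equation}\label{eq:minmax}
1/s_W(\Phi_n)=s_{W+1}(\Phi_n)\le\|\Phi_n|_F\|\quad\text{for every subspace $F$ of dimension $W$}.
\end{equation}
Besides Birkhoff's theorem we use two ergodic theorems, both of which can be found in \cite[\S1]{Ru}.

\emph{Kingman:} if the $g_n$ are integrable and $g_{n+m}\le g_m+g_n\circ\mathbf T^m$, then $g_n/n\to\inf_m\mathbb Eg_m/m$ almost surely.

\emph{Oseledets:} for fixed $z$, almost surely, the limit $\lim_n\frac1n\log\|\Phi_n(z)v\|$ exists for all $v\ne0$ and is one of $\pm\gamma_1(z),\dots,\pm\gamma_W(z)$. If $\gamma_W(z)>0$, the exponentially decaying solutions form a subspace of dimension $W$.

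\section{Proof of Theorem~\ref{thm:rho}}\label{s:rho}

\paragraph{Part (a).}
It suffices to consider one $j\le W$. Write $\ell_n(E)=\frac1n\log s_j(\Phi_n(E))$ and $\gamma=\gamma_j$. The function $\gamma$ is continuous on $\mathbb R$. Indeed, take $n$ with $Ce^{-cn}<1/3$ in (\ref{eq:ld}). If $E'$ is close to $E$, then $|\ell_n(E')-\ell_n(E)|<\epsilon$ with probability greater than $2/3$, and so $|\gamma(E')-\gamma(E)|<3\epsilon$.

Fix $\epsilon>0$ and cover $\mathbb R$ by countably many compact intervals $I$, on each of which $|\gamma-q|\le\epsilon$ for some constant $q=q_I$. For one of them, let
\[ B_n=\{E\in I:\ |\ell_n(E)-q|>2\epsilon\}. \]
By (\ref{eq:ld}) and Fubini's theorem, the Lebesgue measure of $B_n$ has expectation $O(e^{-cn})$. By Markov's inequality and the Borel--Cantelli lemma, it is almost surely at most $e^{-cn/2}$ for large $n$.

Each boundary point of $B_n$ inside $I$ is a root of one of the two polynomials
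\[ \det\big(\Phi_n(E)^{\mathsf T}\Phi_n(E)-e^{2n(q\pm2\epsilon)}\big). \]
Their degrees are at most $4Wn$. They are not identically zero, because by (\ref{eq:basic}) $s_W\to\infty$ and $s_{W+1}\to0$ as $E\to\infty$. Thus, for large $n$, the set $B_n$ consists of at most $8Wn+1$ intervals of length at most $e^{-cn/2}$.

Let $n_i=\lceil(1+\epsilon)^i\rceil$. The function $x\mapsto\rho(e^{-cx/2})$ is decreasing and integrable on $(0,\infty)$, so Cauchy's condensation test gives
\[ \sum_i n_i\,\rho(e^{-cn_i/2})<\infty. \]
Hence the points lying in infinitely many $B_{n_i}$ form a $\mes_\rho$-null set. Taking the union over $I$, we obtain
\begin{equation}\label{eq:lac}
\limsup_{i\to\infty}|\ell_{n_i}(E)-\gamma(E)|\le3\epsilon\quad\text{for $\mes_\rho$-almost every }E\in\mathbb R.
\end{equation}

It remains to fill in the other values of $n$. Let $K=\log(1+|E|)+\mathbb E\log(1+\|\mathbf F\|)$, so that $0\le\gamma(E)\le K$. By (\ref{eq:basic}) and Birkhoff's theorem for $\log(1+\|\mathbf F\|)$, almost surely, for all $E$ and uniformly in $m\le n$,
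\[ |n\ell_n(E)-m\ell_m(E)|\le\sum_{m<l\le n}\log(1+|E|+\|V_l\|)\le K(n-m)+o(n). \]
Apply this with $m=n_i\le n<n_{i+1}$. Then (\ref{eq:lac}) yields $\limsup_n|\ell_n(E)-\gamma(E)|\le(3+2K)\epsilon$. Now let $\epsilon\to0$ along a sequence. The discarded events do not depend on $\rho$. \qed

\paragraph{Part (b).}
The following lemma is a form of the usual upper semicontinuity argument for subadditive sequences (cf.\ \cite{CS,Fu}).

\begin{lemma}\label{l:usc}
Let $Z\subset\mathbb C$, and let $F_\omega(z)\subset\mathbb C^{2W}$, $z\in Z$, be random $W$-dimensional subspaces which almost surely are continuous in $z$ and satisfy $T_1(z)F_\omega(z)=F_{\mathbf T\omega}(z)$. Put $f_n(z)=\log\|\Phi_n(z)|_{F_\omega(z)}\|$. Suppose that $z_0\in Z$, $b<a$, and $\limsup_nf_n(z_0)/n\le b$ almost surely. Then $z_0$ has a non-random open neighbourhood $U$ in $Z$ such that almost surely
\[ \lim_{n\to\infty}\frac1n\sup_{z\in U}f_n(z)<a. \]
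\end{lemma}

\begin{proof}
We have $|f_n(z)|\le\sum_{l\le n}\log(1+|z|+\|V_l\|)$. So the variables $f_n(z_0)/n$ are uniformly integrable, and $\mathbb Ef_m(z_0)<am$ for some $m$. By dominated convergence, $\mathbb E\sup_Uf_m<am$ if $U$ is small enough. Apply Kingman's theorem to the subadditive sequence $\sup_Uf_n$.
\end{proof}

For $z\in Z=\mathbb C\setminus\mathbb R$, let $F_\omega(z)$ be the space of square-summable solutions. These are exactly the sequences with arbitrary $\psi(0)\in\mathbb C^W$ and
\[ (\psi(n))_{n\ge1}=(z-H)^{-1}\big(\psi(0)\delta_1\big). \]
Thus $F_\omega(z)$ has dimension $W$ and is continuous in $z$, and it is invariant by its definition. At a fixed $z_0$ these solutions have non-positive exponents, which by Oseledets' theorem are almost surely at most $b=-\gamma_W(z_0)$.

For each rational $a$, cover $\{z\in Z:-\gamma_W(z)<a\}$ by countably many of the neighbourhoods given by the lemma. It follows that almost surely $\limsup_nf_n(z)/n\le-\gamma_W(z)$ for all $z\in Z$. By (\ref{eq:minmax}), this proves (b). \qed

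\section{Proof of Theorem~\ref{thm:th}}\label{s:th}

The functions in (a) are equal to $\frac1n\log\|\Phi_n(z)^{\wedge k}\|$. They are non-negative, and by (\ref{eq:basic}) and Birkhoff's theorem they are almost surely bounded on compact sets, uniformly in $n$. By (\ref{eq:lyap}) and Fubini's theorem, almost surely they converge at almost every $z$. Bounded convergence gives (a), and it applies to the expectations as well.

As in \cite{CS}, the subharmonic functions $\frac1{kn}\mathbb E\log\|\Phi_n^{\wedge k}\|$ decrease along $n=2^i$ to $u=\Gamma_k/k\ge0$, so $u$ is subharmonic. Fix $z$, and let $M(R)$ be the mean of $u$ over the circle $|w-z|=R$.

By (\ref{eq:basic}), the upper left $k\times k$ minor of $\Phi_n$, which is an entry of $\Phi_n^{\wedge k}$, is a monic polynomial of degree $kn$. The mean of the logarithm of its modulus over any circle of radius $R$ is at least $kn\log R$. Therefore $M(R)\ge\log R$. On the other hand,
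\[ u(w)\le\mathbb E\log(1+|w|+\|\mathbf F\|)=\log|w|+o(1),\qquad w\to\infty, \]
by dominated convergence. Hence $M(R)=\log R+o(1)$.

Let $\mu_k=\frac1{2\pi}\Delta u$. Jensen's formula for subharmonic functions \cite{HK} reads
\[ M(R)-u(z)=\int_0^R\mu_k(B(z,r))\frac{dr}r=\int\log_+\frac R{|z-w|}\,d\mu_k(w). \]
Dividing the first equality by $\log R$ and letting $R\to\infty$, we get $\mu_k(\mathbb C)=1$. The second one then becomes
\[ u(z)=\int\log\min(R,|z-w|)\,d\mu_k(w)+o(1). \]
By monotone convergence, $\log|z-\cdot|$ is $\mu_k$-integrable and its integral is $u(z)$. Taking $z=0$ gives the logarithmic moment. Finally, $u(z)\ge0$ implies
\[ \mu_k(B(z,r))\,|\log r|\le\int\log_+|z-w|\,d\mu_k(w)\le\log(1+|z|)+\int\log(1+|w|)\,d\mu_k(w).\tag*{\qed} \]

\section{Proof of Theorem~\ref{thm:res}}\label{s:res}

Here $E$ is real, $\sigma_n=s_W(\Phi_n(E))$, and $P$ is the projection onto the site $1$. Both parts use the following two standard observations.

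\paragraph{The limiting subspace}
(cf.\ \cite{Ru,GS}). Suppose that, uniformly on a bounded Borel set $Z\subset\mathbb R$,
\begin{equation}\label{eq:sum}
\sigma_n\to\infty\quad\text{and}\quad\sum_n\frac{\|T_{n+1}^{-1}\|}{\sigma_n\sigma_{n+1}}\ \text{ converges}.
\end{equation}
For large $n$, the orthogonal projection $\Pi_n$ onto the first $W$ right singular vectors of $\Phi_n$ is well defined and continuous on $Z$. We have $\|\Phi_nv\|\ge\sigma_n\|\Pi_nv\|$ for all $v$, and $\|\Phi_nv\|\le\|v\|/\sigma_n$ for $v\in\ker\Pi_n$. Since the projections have equal rank,
\[ \|\Pi_n-\Pi_{n+1}\|=\|\Pi_n(1-\Pi_{n+1})\|\le\frac{\|\Phi_n(1-\Pi_{n+1})\|}{\sigma_n}\le\frac{\|T_{n+1}^{-1}\|}{\sigma_n\sigma_{n+1}}. \]
So $\ker\Pi_n$ converges to a $W$-dimensional subspace $F(E)$, continuous on $Z$. The same two inequalities show that
\begin{equation}\label{eq:F}
F(E)=\{\lim v_n:\ \Phi_nv_n\to0\},\qquad \|\Phi_nv\|\to\infty\ \text{ for }v\notin F(E).
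\end{equation}
The form $\big(\binom xy,\binom{x'}{y'}\big)\mapsto\langle x,y'\rangle-\langle y,x'\rangle$ is preserved by $\Phi_n$, and hence vanishes on $F(E)$.

\paragraph{Spectral measures.}
Let $\mathcal H$ be either $H+tP$ with $t\in\mathbb R$, in which case we set $\psi(0)=t\psi(1)$, or an operator on the whole line whose potential extends $(V_n)$. Put $Q_n\psi=\binom{\psi(n+1)}{\psi(n)}$. Write the matrix measure $Q_0\mathbbm 1_{dE}(\mathcal H)Q_0^*$ as $Y(E)Y(E)^*d\nu(E)$, where $\nu$ is its trace, so that $\|Y\|_{\rm HS}=1$. If $\Phi_n(E)=\sum_l C_lE^l$, the three-term recursion gives $Q_n=\sum_l C_lQ_0\mathcal H^l$ on vectors of bounded spectral support. Thus, for bounded Borel sets $B$ and $n\ge1$,
\begin{equation}\label{eq:spec}
\int_B\|\Phi_nY\|_{\rm HS}^2\,d\nu=\tr Q_n\mathbbm 1_B(\mathcal H)Q_n^*\le2W.
\end{equation}
Under (\ref{eq:sum}), Fatou's lemma and (\ref{eq:F}) give
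\begin{equation}\label{eq:range}
\operatorname{ran}Y(E)\subset F(E)\quad\text{for $\nu$-almost every }E\in Z.
\end{equation}

\paragraph{Part (b).}
We vary the boundary condition, as in \cite{GS}. It suffices to show that each of the open sets $\bigcup_{n\ge N}\{p_n\sigma_n<\epsilon\}$ meets every bounded open interval $Z\subset\sigma_{\rm ess}(H)$. If one of them misses $Z$, then (\ref{eq:sum}) holds on $Z$.

Take $\mathcal H=H+tP$. Its spectrum contains $Z$, and by (\ref{eq:spec}) so does the support of $\nu$. By (\ref{eq:range}), $F(E)$ contains a non-zero vector of the form $\binom{x_t}{tx_t}$ for a dense set of $E\in Z$, and by continuity for all $E\in Z$. Fix $E$. The vanishing of the form on $F(E)$ gives $(t-t')\langle x_t,x_{t'}\rangle=0$. We have found infinitely many non-zero orthogonal vectors in $\mathbb C^W$, which is absurd. \qed

\paragraph{Part (a).}
First let $E\notin S$. The operator $E-H+iP$ is Fredholm of index zero. A vector in its kernel has $\psi(1)=0$ (take the imaginary part of the quadratic form), and so vanishes identically. Hence the operator is invertible. As in \cite{CT}, it remains so after conjugation by $e^{\eta n}$ with small $\eta>0$, which changes it by $O(\eta)$ in norm. Therefore
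\[ \psi=(E-H+iP)^{-1}(x\delta_1),\qquad\psi(0)=x-i\psi(1)\qquad(x\in\mathbb C^W) \]
is a $W$-dimensional family of exponentially decaying solutions. By (\ref{eq:minmax}), $\sigma_n$ grows exponentially. This proves the inclusion.

Next let $Z=I\cap S\ne\varnothing$, where $I$ is an open interval with rational ends. The quantity
\[ \kappa=\liminf_{n\to\infty}\ \inf_{E\in Z}\frac1n\log\sigma_n\ge0 \]
is $\mathbf T$-invariant, hence almost surely constant. It suffices to show that $\kappa=0$ for each $I$, since then all the open sets $\bigcup_{n\ge N}\{\sigma_n<e^{\epsilon n}\}$ are dense in $S$.

Suppose that $\kappa>0$. By Birkhoff's theorem $\sup_Z\|T_n^{-1}\|=e^{o(n)}$, so (\ref{eq:sum}) holds almost surely. By (\ref{eq:F}), the subspaces $F(E)$ are invariant in the sense of Lemma~\ref{l:usc}. Fix $E_0\in Z$. As $\gamma_W(E_0)\ge\kappa>0$, Oseledets' theorem gives a $W$-dimensional space of solutions with exponents at most $-\kappa$, and by (\ref{eq:F}) this space is $F(E_0)$. The lemma now provides a non-random neighbourhood $U$ of $E_0$ in $S$ on which, almost surely, $\|\Phi_n|_F\|\to0$ uniformly.

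Extend $(V_n)$ to a two-sided stationary sequence, and let $\mathcal H$ be the resulting operator on the whole line. Its spectrum is almost surely $S$: it contains $\sigma_{\rm ess}(H)$, and conversely, by ergodicity, finitely supported approximate eigenvectors recur arbitrarily far to the right. By (\ref{eq:spec}) and (\ref{eq:range}),
\[ \tr Q_n\mathbbm 1_U(\mathcal H)Q_n^*\le2W\sup_U\|\Phi_n|_F\|^2\longrightarrow0. \]
The left-hand side is a stationary sequence, so it vanishes almost surely for every $n\in\mathbb Z$. Thus $\mathbbm 1_U(\mathcal H)=0$, contrary to $E_0\in S$. \qed

\section{Proof of Theorem~\ref{thm:ex}}\label{s:ex}

We write potentials as words; $0^q$ stands for $q$ zeros.

\paragraph{Part (a).}
For $E=2\cosh\kappa\in[3,4]$, the transfer matrix of the word $v0^{q-1}$ has trace
\[ 2\cosh q\kappa-v\,\frac{\sinh q\kappa}{\sinh\kappa}, \]
which vanishes at $v=2\sinh\kappa\coth q\kappa\in[0,4]$. By compactness, for each $q$ we can cover $[3,4]$ by finitely many compact sets, on each of which one such word has trace in $[-1,1]$. The powers of its transfer matrix are then uniformly bounded on that set.

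List these sets $K_i$ and words $u_i$ for $q=2,3,\dots$ in turn, and let $V=u_1^{N_1}u_2^{N_2}\cdots$. Choose the $N_i$ successively, so large that $\log\|\Phi_n\|\le n/i$ on $K_i$ when $n$ is the last site of $u_i^{N_i}$. Every $E\in[3,4]$ lies in infinitely many $K_i$, so $\liminf_n\frac1n\log\|\Phi_n(E)\|=0$.

Let $\Omega$ be the closure of the orbit of $\omega=(0,V_1,V_2,\dots)$ under the shift of $[0,4]^{\mathbb Z_+}$, and let $\mathbf F$ be the zeroth coordinate. The distances between the non-zero entries of $V$ tend to infinity, so non-zero entries have density zero in every point of $\Omega$. Hence the only invariant probability measure is the mass at the zero sequence. Thus $S=[-2,2]$ and $\gamma_1>0$ on $[3,4]$. The estimate (\ref{eq:ld}) holds because for the zero potential the convergence in (\ref{eq:lyap}) is locally uniform. \qed

\paragraph{Part (b).}
We use a hierarchical potential of the kind studied by Jona-Lasinio, Martinelli and Scoppola \cite{JMS}. The trace map argument in Step 1 follows the method of S\"ut\H o \cite{Su}; see also \cite{KLS}.

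Let $L$ be a large integer, and call the word $0^{L(j+1)}$ a \emph{$j$-barrier}. Let $w_0$ consist of a single site with potential $10$, called a \emph{well}, and put $w_{j+1}=w_j0^{L(j+1)}w_j$. Given a $2$-adic integer $\xi$, separate the wells numbered $l$ and $l+1$ by a $j$-barrier, where $j=\operatorname{ord}_2(\xi+l)$. The function $1+L(\operatorname{ord}_2\xi+1)$ is Haar integrable. The tower of this height over $\xi\mapsto\xi+1$ therefore turns these sequences into an ergodic potential on $\mathbb Z$.

For each $j$, the barriers of level at least $j$ cut the potential into copies of $w_j$, which we call \emph{$j$-blocks}. Let $\mathcal H$ be the operator on the whole line. At a well $n$ we have $\|(\mathcal H-10)\delta_n\|=\sqrt2$, so $S$ meets $(7,13)$.

\smallskip\noindent\emph{Step 1: the transfer matrices of the blocks.}
Write $E\in(7,13)$ as $\lambda+\lambda^{-1}$ with $\lambda>6$, and put $\theta=\lambda^L$, $\theta_j=\theta^{j+1}$. We work in the basis $\binom\lambda1,\binom1\lambda$, which changes norms by bounded factors. In it, a zero and a well have the transfer matrices
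\[ D=\diag(\lambda,\lambda^{-1}),\qquad M_0=D-\frac{10}{\lambda^2-1}\begin{pmatrix}\lambda^2&\lambda\\-\lambda&-1\end{pmatrix}. \]
Let $M_j$ be the transfer matrix of $w_j$, let $D_j=\diag(\theta_j,\theta_j^{-1})$, and let $\tau_j=\tr D_jM_j$. By the Cayley--Hamilton theorem, $M_{j+1}=M_jD_jM_j=\tau_jM_j-D_j^{-1}$. Hence
\[ M_j=\begin{pmatrix}\alpha_j/\theta_j&b_j\\-b_j&\theta_j\beta_j\end{pmatrix},\qquad \tau_j=\alpha_j+\beta_j,\qquad b_j^2=1-\alpha_j\beta_j, \]
where
\begin{equation}\label{eq:map}
\alpha_{j+1}=\theta(\tau_j\alpha_j-1),\qquad\beta_{j+1}=(\tau_j\beta_j-1)/\theta,\qquad\beta_0=O(1/\theta).
\end{equation}

Suppose that $|\alpha_j|>3\max(1,|\beta_j|)$. Then $|\tau_j|>2$, and (\ref{eq:map}) gives $|\alpha_{j+1}|\ge\frac56\theta|\tau_j\alpha_j|$ and $|\beta_{j+1}|\le\frac1{2\theta}|\tau_j\alpha_j|$. So the condition passes to $j+1$. It is also open in $E$. Therefore some interval $(E-r,E+r)$ avoids the spectra of all the periodic operators with periods $w_i0^{L(i+1)}$, $i\ge j$. Every finite piece of our potential occurs in $w_i$ for large $i$. Thus $\|(\mathcal H-E)\psi\|\ge r\|\psi\|$ for all finitely supported $\psi$, and $E\notin S$.

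From now on $E\in S$, so that $|\alpha_j|\le3\max(1,|\beta_j|)$ for all $j$. If $|\beta_j|\le1$, then $|\alpha_j|\le3$ and $|\beta_{j+1}|\le5/\theta$. By induction, $|\alpha_j|\le3$ and $\beta_j=O(1/\theta)$ uniformly in $j$. The first equation in (\ref{eq:map}) then gives $\alpha_j^2=1+O(1/\theta)$. For large $L$ we conclude that
\begin{equation}\label{eq:entries}
|\alpha_j|,\,|b_j|\in[0.9,1.1],\qquad|\beta_j|\le0.1\qquad(j\ge0).
\end{equation}

\smallskip\noindent\emph{Step 2: crossing a block and a barrier.}
Call a vector $\binom xy$ \emph{$i$-good} if $\theta_i|y|\le|x|/4$. By (\ref{eq:entries}), its image $\binom{x'}{y'}$ under $M_i$ satisfies
\begin{equation}\label{eq:exit}
\theta_i|x'|,\ |y'|\in\big[\,|x|/2,\ 2|x|\,\big].
\end{equation}
Suppose that the $i$-block is followed by an $m$-barrier and then by a $k$-block, where $d=2m-i-k\ge1$. The vector $\binom{x''}{y''}=D_m\binom{x'}{y'}$ which enters the $k$-block has $\theta_k|y''|\le4\theta^{-d}|x''|$. So it is $k$-good, and moreover
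\begin{equation}\label{eq:gain}
\frac{|x''|^2}{\theta_k}\ge\frac{\theta^d}4\,\frac{|x|^2}{\theta_i}\ge\Big(\frac\theta4\Big)^{d}\,\frac{|x|^2}{\theta_i}.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Since $\|\Phi_n\|\ge1$, we may assume that $n$ is large. Group the wells in $[1,n]$ into maximal blocks contained in $[1,n]$. Two consecutive ones, of levels $i$ and $k$, are separated by a barrier of level $m\ge\max(i,k)$, and maximality excludes $m=i=k$. Hence $d\ge\max(1,|i-k|)$.

The level of the first block is at most that of the barrier before it. So its level and its position are bounded independently of $n$. Follow the solution which enters this block as $\binom10$; its initial vector has norm at most $C_\omega$. Let $h$ be the highest level among our blocks. By (\ref{eq:gain}) and (\ref{eq:exit}), the solution leaves the last block with
\[ |x'y'|\ge c_\omega(\theta/4)^h. \]
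The remaining zeros preserve the product of the two coordinates. Therefore $\|\Phi_n(E)\|^2\ge c'_\omega(\theta/4)^h$.

Any $2^{h+2}$ consecutive wells contain an $(h+1)$-block, so $[1,n]$ has fewer than $2^{h+2}$ wells. By Birkhoff's theorem it has at least $cn$ of them, with $c>0$. If $L$ is so large that $6^L/4\ge4^A$, we obtain $\|\Phi_n(E)\|^2\ge c'_\omega(cn/4)^{2A}$, as required. \qed

\end{document}
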